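\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Local moduli of super-Poincar\'e structures]{Classification of the local moduli of super-Poincar\'e structures}
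\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\m=V\oplus W$ be a complex supertranslation algebra with $D=\dim V\geq4$ and $n=\dim W$. A super-Poincar\'e structure of type $\m$ is an odd distribution whose Levi form is the bracket of $\m$. We determine, for all $D$ and $n$, how much local freedom these structures have. The flat model is infinitesimally rigid only for a chiral family in dimension $6$ and for five sporadic algebras, in dimensions $12$, $14$, $18$, $19$ and $26$. In these cases every structure is locally flat, whereas non-flat structures exist in every dimension. The linearized structures depend on functions of $D$ variables if $n\leq16$. They depend on functions of $D-1$ variables for the other algebras of Poincar\'e supergravity and the other algebras with $D=4$. These two classes consist of exactly those algebras for which a germ of the nonlinear structure need not be determined by a finite jet.
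\end{abstract}
\maketitle

\section{Introduction}
The superspace approach to supergravity starts from an odd distribution whose Levi form is given by the Dirac matrices. This condition can be imposed in any dimension and with any number of supercharges. The symmetries of its flat solution were classified by Altomani and Santi \cite{AS}. Here we ask when there are other solutions, and how many.

\subsubsection*{Supertranslation algebras and super-Poincar\'e structures}
Let $V$ be a complex vector space of dimension $D\geq4$ with a non-degenerate symmetric form $(\cdot,\cdot)$.

\begin{definition}
A \emph{supertranslation algebra} is a graded Lie superalgebra $\m=\m_{-2}\oplus\m_{-1}=V\oplus W$, where $W\neq0$ is an odd sum of spinor or semi-spinor representations of $\so(V)$ and the bracket $\Gamma:S^2W\to V$ is equivariant and non-degenerate.
\end{definition}

We put $n=\dim W$. For even $D$ we write $n=n_++n_-$ according to chirality, and call $W$ \emph{chiral} if $n_+n_-=0$. The algebras of \cite{AS} are those for which $W$ is a Clifford module. The bracket amounts to a non-degenerate form on the multiplicity spaces \cite{AC,De}. This form is symmetric for $D\equiv1,2,3$, is skew for $D\equiv5,6,7$, and pairs the two chiralities for $D\equiv0,4\pmod 8$.

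\begin{definition}
A \emph{super-Poincar\'e structure} of type $\m$ on a complex supermanifold of dimension $(D|n)$ is a distribution $\cD$ of rank $(0|n)$ whose Levi form equals $\Gamma$ in suitable local frames of $\cD$ and $T/\cD$.
\end{definition}

In \cite[Definition 1.3]{AS} the condition is imposed only at points of the body. We impose it over the structure sheaf, as in \cite{KST,HRSW}. It is then the dimension zero torsion constraint of supergravity. We impose no other constraint. The \emph{flat model} is the left-invariant distribution defined by $W$ on the supergroup of $\m$. Its algebra of polynomial symmetries is the maximal transitive prolongation $\g$ of $\m$ \cite{Ta}.

\subsubsection*{Local moduli}
Let $\cM=\bigoplus_{d\geq1}\cM_d$ be the space of polynomial first order deformations of the flat model, modulo changes of coordinates. The grading gives weights $2$ and $1$ to the even and odd coordinates. Classes of odd degree are deformations with an odd parameter. The graded dual of $\cM$ is a finitely generated module over the translations $S(V)$. Its support $\Char(\m)\subset V^*\simeq V$ is the \emph{characteristic variety}, and $\dim\cM_{\leq k}$ grows like $k^{\dim\Char(\m)}$. We call $\m$
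\begin{itemize}
\item[--] \emph{off-shell} if $\Char(\m)=V$;
\item[--] \emph{on-shell} if $\Char(\m)$ is the null cone, so that a power of the wave operator annihilates $\cM$;
\item[--] \emph{rigid} if $\cM=0$.
\end{itemize}
We say that $\m$ lies in \emph{Nahm's range} if $D=4$, or if $n\leq32$ and, in case $D=6$, also $n_\pm\leq16$. For $D\geq5$ these are the algebras with a massless multiplet that contains a graviton and no higher spin, cf.\ \cite{Na}.

Our {\bf main result} consists of the next two theorems.

\begin{theorem}\label{A}
Let $\m$ be a supertranslation algebra with $D\geq4$.
\begin{enumerate}
\item $\m$ is rigid if and only if either $D=6$, $W$ is chiral and $n\geq24$, or
\begin{equation}\label{spor}
(D,n)=(12,64),\ (14,128),\ (18,256),\ (19,512),\ (26,4096).
\end{equation}
\item $\cM$ is finite-dimensional if and only if $\m$ lies outside Nahm's range.
\item In Nahm's range, $\m$ is off-shell if $n\leq16$ and on-shell if $n>16$.
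\end{enumerate}
\end{theorem}

Each pair in \eqref{spor} determines $\m$ up to isomorphism, and $W$ is chiral for $D=14,18,26$. The algebras in (3) are listed in Table \ref{tab}.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
$D$ & off-shell & on-shell\\
\hline\hline
$4$ & $4,\ 8,\ 12,\ 16$ & $20,\ 24,\ 28,\ \dots$\\
$5$ & $8,\ 16$ & $24,\ 32$\\
$6$ & $(8,0),\ (16,0),\ (8,8)$ & $(16,8),\ (16,16)$\\
$7,8,9$ & $16$ & $32$\\
$10$ & $(16,0)$ & $(32,0),\ (16,16)$\\
$11$ & none & $32$\\
\hline
\end{tabular}
\vskip6pt
\caption{Values of $n$, or of $(n_+,n_-)$ up to order.}\label{tab}
\end{table}

The second theorem concerns the nonlinear equation. Isomorphisms of germs are holomorphic.

\begin{theorem}\label{B}
Let $\m$ be a supertranslation algebra with $D\geq4$.
\begin{enumerate}
\item If $\m$ is rigid, every super-Poincar\'e structure of type $\m$ is locally flat.
\item If $\m$ lies outside Nahm's range, there is an integer $k$ such that any two germs of type $\m$ which agree in degrees $\leq k$ are isomorphic.
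\item If $\m$ lies in Nahm's range, then for every even $d\geq4$ there is a non-flat structure of type $\m$ which agrees with the flat model in degrees $<d$.
\item In each dimension $D\neq6$, all but finitely many $\m$ admit non-flat structures.
\end{enumerate}
\end{theorem}

Thus the bounds $n\leq32$ and $D\leq11$ do not limit the existence of curved superspace. They limit its propagating degrees of freedom, and they do so without any hypothesis on spins, signature or Lagrangians.

Earlier work treats individual algebras with $D\leq11$. Howe studied the case $D=4$ \cite{H82}, and proved that for $(D,n)=(11,32)$ the constraint is equivalent to the field equations \cite{H97}; see also \cite{FS}. The off-shell geometries with $D\leq6$ are surveyed in \cite{HL}. Tanaka's theory was extended to supermanifolds in \cite{KST}. The closest work is that of Hahner, Raghavendran, Saberi and Williams \cite{HRSW}. They construct the formal moduli problem for every $\m$, compute its multiplet in the physical examples, and observe as a rule of thumb that it goes on-shell with $32$ supercharges. Our deformation complex is the pure spinor multiplet of their cokernel module.

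We analyse this complex by restricting it to super null lines, an idea due to Witten \cite{Wi}. Its cohomological form follows the ambitwistor theory of LeBrun \cite{Le} and of Baston and Mason \cite{BM}. The use of Clifford modules at fixed momentum goes back to Nahm \cite{Na}. The integration of extremal weight vectors in \S\ref{nonflat} is in the spirit of \cite{KT}.

\subsubsection*{Structure of the paper}
Section \ref{s2} expresses $\cM$ as the cohomology of a homogeneous bundle on a quadric. Section \ref{s3} computes the characteristic variety, and Section \ref{s4} classifies the rigid algebras. Theorem \ref{B} is proved in Section \ref{s5}. Section \ref{s6} compares the results with supergravity and states what remains open.

\subsubsection*{Notations}
For $p\in V$ we put $q_p=(\Gamma(\cdot,\cdot),p)$. We fix null vectors $e_{\pm i}\in V$ of weights $\pm\varepsilon_i$, with $(e_i,e_{-i})=1$, and put
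\[
V'=\langle e_{\pm1}\rangle^\perp,\qquad V''=\langle e_{\pm1},e_{\pm2}\rangle^\perp .
\]
The weights of $W$ have coordinates $\pm\frac12$. We split $W$ into $W^\pm$ by the sign of the first coordinate, and into $W^{\pm\pm}$ by the first two signs. The $\so(V'')$-module $Y=W^{++}$ has dimension $n/4$. It is a sum of spinors, with the same multiplicities as $W$. Symmetric and exterior powers are taken in the non-super sense.

\section{Preliminary results}\label{s2}

\subsection{Null vectors and derivations}
\begin{lemma}
If $p$ is not null, $q_p$ is non-degenerate. If $v\neq0$ is null, then $S_v=\ker q_v$ has dimension $n/2$, and $\Gamma|_{S_v}=q\,v$ for a non-degenerate form $q$. Moreover $S_{e_1}=W^+$.
\end{lemma}
\begin{proof}
By weights, $\Gamma|_{W^+}=q\,e_1$. The radical $R$ of $q$ generates a submodule $W_1$ with $W_1\cap W^+=R$. The submodule $\Gamma(W_1,W)$ of $V$ does not contain $e_1$. Hence it is zero, and $R=0$. The same holds for $W^-$. So $q_{e_{\pm1}}$ has kernel $W^\pm$ and is non-degenerate on $W^\mp$. Every non-null $p$ is conjugate to some $e_1+ce_{-1}$ with $c\neq0$.
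\end{proof}

We will use the following standard fact.
\begin{equation}\label{braid}
\text{If $u:F\to\mathfrak{sp}(F)$ is linear and $u(s)s=0$ for all $s$, then $u=0$.}
\end{equation}
Indeed $\langle u(s)t,w\rangle$ is skew in $s,t$ and symmetric in $t,w$.

Let $E$ be the grading element and $\h_0$ the ideal of $\g_0$ acting trivially on $V$. The next lemma extends \cite[Theorem 2.1 and Proposition 2.4]{AS} to our setting.

\begin{lemma}\label{g0}
One has $\g_0=\so(V)\oplus\C E\oplus\h_0$. The ideal $\h_0$ commutes with $\so(V)$ and preserves a symplectic form on $W$.
\end{lemma}
\begin{proof}
Automorphisms of $\m$ preserve the set of $p$ with $q_p$ degenerate, so they act conformally on $V$. Since $\h_0$ preserves $W^+$, no weight of the $\so(V)$-module $\h_0\subset\gl(W)$ has first coordinate $-1$. By Weyl symmetry this module is trivial. For orthonormal $x,y,z$, the form $q_x((y\wedge z)\,\cdot\,,\cdot)$ is symplectic and $\h_0$-invariant.
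\end{proof}

\subsection{The deformation complex}
Let $\cP=\C[x]\otimes\Lambda[\theta]$, with $x^a$ of weight $2$ and $\theta^\alpha$ of weight $1$. The vector fields
\[
\nabla_s=s^\alpha\Big(\frac{\partial}{\partial\theta^\alpha}+\frac12\Gamma^a_{\alpha\beta}\theta^\beta\frac{\partial}{\partial x^a}\Big),\qquad \nabla_v=v^a\frac{\partial}{\partial x^a}
\]
make $\cP$ a module over $U=U(\m)$, isomorphic to the graded dual of $U$. A germ of distribution of rank $(0|n)$ is spanned by unique fields $X_s=\nabla_s+\psi^a(s)\,\partial/\partial x^a$, where $\psi(s)$ is an odd $V$-valued function, linear in $s\in W$. Its Levi form is
\begin{equation}\label{levi}
L(s,s)=\Gamma(s,s)+2X_s\psi(s).
\end{equation}
It is a super-Poincar\'e structure if and only if $L=g\cdot\Gamma$ for a function $g$ with values in $G=GL(W)\times GL(V)$.

Regard $S(W^*)\otimes V$ as the space of polynomial maps of $s\in W$. Let $J$ be the submodule generated by the maps $\Gamma(t,s)$, $t\in W$, and $B\Gamma(s,s)$, $B\in\gl(V)$. Put $T=S(W^*)\otimes V/J$. Then $T_0=V$, and $J_2$ is the tangent space of the orbit $G\cdot\Gamma$.

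The components of $\Gamma(s,s)$ annihilate $T$. So, for any $U$-module $F$, the operator $\delta=\nabla_s$ makes $T_\bullet\otimes F$ a complex. We denote its cohomology by $H^k(F)$. We give $T_k\otimes\cP_j$ the degree $j+k-2$, and write $\psi=\sum\psi_d$ accordingly.

\begin{lemma}\label{step}\hfill
\begin{enumerate}
\item Every germ admits coordinates in which $\psi=\psi_2+\psi_4+\cdots$.
\item If two germs in such coordinates agree in degrees $<e$, then $\psi_e-\psi'_e$ is a cocycle. Its class in $H^1(\cP)$ vanishes if and only if it can be removed by a change of coordinates $\mathrm{id}+(\text{terms of degree}\geq e)$.
\item If $\psi_d=0$ for $d<e$ and the class of $\psi_e$ is non-zero, the germ is not flat.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By parity only even degrees $d\geq0$ occur. Write $\psi_0(s)=c(s,\theta)$. The skew part of $c$ is removed by adding a multiple of $c(\theta,\theta)$ to $x$. The symmetric part is removed by a linear change of coordinates, because $L(0)\in G\cdot\Gamma$.

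(2) Near $\Gamma$ the orbit is cut out by a holomorphic map to $T_2$ whose differential is the projection. Apply this map to $L$ and $L'$ and compare the terms of degree $e$. This gives $\delta(\psi_e-\psi'_e)=0$. A change of coordinates with leading term $\nabla_\xi+\nabla_\eta$ of degree $e$, where $\xi\in V\otimes\cP$ and $\eta\in W\otimes\cP$, changes $\psi_e$ by $\pm\nabla_s\xi\pm\Gamma(s,\eta)$.

(3) Suppose that $\Phi$ is an isomorphism from the flat model, fixing the origin. Its part of degree $0$ is an automorphism of the flat model, so we may assume that this part is the identity. If the next term has degree $<e$, it is an infinitesimal symmetry, and we remove it by composing with its formal exponential. After finitely many steps we contradict (2).
\end{proof}

The same computations at first order give $H^0(\cP)=\g$, $H^1(\cP)=\cM$, and $\cM_d=0$ for $d\leq0$.

\subsection{Bundles on the quadric}
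Let $Q\subset\mathbb P(V)$ be the quadric of null lines and $\cS$ the bundle with fibres $S_v$. The irreducible homogeneous bundles on $Q$ are denoted by $\cE(a;\nu)$. Here $\nu$ is a highest weight of $\so(V')$, and $\cO(1)=\cE(1;0)$.

We use Bott's theorem \cite{Bo}. Let $\varrho$ be the half sum of the positive roots. If $(a,\nu)+\varrho$ is singular, $\cE(a;\nu)$ has no cohomology. Otherwise let $w$ be the Weyl group element that makes it dominant. Then the only cohomology is in degree equal to the length of $w$. It is irreducible with highest weight, up to duality, $\lambda=w((a,\nu)+\varrho)-\varrho$. In low degrees this gives
\begin{equation}\label{bott}
\begin{aligned}
H^0:\quad&\lambda=(a,\nu_1,\nu_2,\dots),\\
H^1:\quad&\lambda=(|\nu_1|-1,\pm(a+1),\nu_2,\dots),\quad\text{with sign $+$ if }D\geq5,\\
H^2:\quad&(\lambda_1,|\lambda_2|)=\begin{cases}(\nu_1-1,|\nu_2|-1)&D\geq6,\\(\nu_1-1,-a-2)&D=5,\\(-a-2,|\nu_1|)&D=4.\end{cases}
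\end{aligned}
\end{equation}
In particular $H^1=0$ unless $|\nu_1|\geq1+|a+1|$.

Let $\cT_k$ be the bundle whose fibre at $[v]$ is the degree $k$ part of $(\C v)^*\otimes S(S_v^*)/(q)$. Pairing with $v$ and restricting to $S_v$ defines maps $T_k\to H^0(Q,\cT_k)$ which commute with $\delta$.

\begin{lemma}\label{res}
These maps are bijective for $k=0,1$ and injective for $k=2$.
\end{lemma}
\begin{proof}
The case $k=0$ is clear. Let $\mathcal R\subset W^*\otimes\cO$ be the annihilator of $\cS$. The forms $q_v$ identify $\mathcal R(1)$ with $W/\cS$. By \eqref{bott},
\[
H^0(\mathcal R(1))=W,\qquad H^1(\mathcal R(1))=0,\qquad H^1(\mathcal R\otimes\mathcal R(1))=0,
\]
the last because its summands have $a=0$ and $|\nu_1|\leq1$. The case $k=1$ now follows from $0\to\mathcal R(1)\to W^*(1)\to\cS^*(1)\to0$.

Let $L\in S^2W^*\otimes V$ map to zero, and put $L_v=(L,v)$. Then $L_v|_{S_v}=f(v)q$ with $f\in H^0(\cO(2))$. After subtracting a suitable $B\Gamma$ we have $f=0$. The kernel of $W^*\otimes W^*\to\cS^*\otimes\cS^*$ is the quotient of $(\mathcal R\otimes W^*)\oplus(W^*\otimes\mathcal R)$ by $\mathcal R\otimes\mathcal R$. Hence $L_v(s,t)=q_v(As,t)+q_v(s,A't)$ for constant $A,A'\in\gl(W)$. Thus $L\in J_2$.
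\end{proof}

Let $\cA=\bigoplus\cA_d$ be the kernel of $\delta:\cT_0\otimes\cP\to\cT_1\otimes\cP$.

\begin{proposition}\label{pen}
One has $\g=H^0(Q,\cA)$ and $\cM\simeq H^1(Q,\cA)$, and $H^2(\cP)$ embeds in $H^2(Q,\cA)$. The composition factors of $\cA_d$ are the bundles
\begin{equation}\label{fac}
\cE(1-i-\tfrac j2;\nu),\qquad\nu\ \text{a highest weight of }S^l(V')\otimes\Lambda^j(W^+),
\end{equation}
where $i,l,j\geq0$ and $i+l+\frac j2-1=\frac d2$.
\end{proposition}
\begin{proof}
Consider the subalgebra $\mathfrak n=S_v\oplus\C v$. The form $q$ is not a zero divisor in $S(S_v^*)$. Hence the fibre of $\cT_\bullet\otimes\cP$ is quasi-isomorphic to the Chevalley--Eilenberg complex of $\mathfrak n$ with values in $(\C v)^*\otimes\cP$. As $U$ is free over $U(\mathfrak n)$, this complex has no higher cohomology. Its $H^0$ is isomorphic to
\[
(\C v)^*\otimes S(V/\C v)^*\otimes\Lambda(W/S_v)^*
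\]
as a module over the Levi factor. This gives \eqref{fac}, and shows that $\cT_\bullet\otimes\cP$ is a resolution of $\cA$.

Let $\cZ^k$ be its sheaves of cocycles. Since $H^1(\cO(1))=0$, we get
\begin{align*}
H^1(\cA)&=H^0(\cZ^1)/\delta H^0(\cT_0\otimes\cP),\\
H^0(\cZ^2)/\delta H^0(\cT_1\otimes\cP)&\hookrightarrow H^1(\cZ^1)\hookrightarrow H^2(\cA).
\end{align*}
Now apply Lemma \ref{res}.
\end{proof}

\section{The characteristic variety and finite-dimensionality}\label{s3}
In this section we prove parts (2) and (3) of Theorem \ref{A}. For $0\neq p\in V$, let $Q_p$ be the scheme $Q\cap\mathbb P(p^\perp)$. Let $\Sigma_p$ be the spin module of $(W/\ker q_p,q_p)$. Parity being disregarded, it is the only simple $U$-module on which each $v\in V$ acts as $(p,v)$. Let $\cK\subset\cO_{Q_p}\otimes\Sigma_p$ be the sheaf of sections annihilated by $\cS$.

\begin{proposition}\label{wave}
One has $H^0(\Sigma_p)=0$ and $H^1(\Sigma_p)\simeq H^0(Q_p,\cK(2))$. The latter space is non-zero if and only if $p\in\Char(\m)$. Moreover $\g$ is finite-dimensional.
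\end{proposition}
\begin{proof}
Locally on $Q$ choose a section $v$ of $\cO(-1)$ and a frame $s_i$ of $\cS$ with $\Gamma(s_i,s_j)=2\delta_{ij}v$. The corresponding operators on $\cO\otimes\Sigma_p$ satisfy $\nabla_i\nabla_j+\nabla_j\nabla_i=2\delta_{ij}t$, where $t=(p,v)$ is an equation of $Q_p$. Since $t$ is not a zero divisor, $\delta$ is injective on $\cT_0\otimes\Sigma_p$.

A cocycle in $\cT_1\otimes\Sigma_p$ is a tuple $(\psi_i)$ with $\nabla_i\psi_j+\nabla_j\psi_i=2\delta_{ij}h$ for some section $h$ of $\cO(2)\otimes\Sigma_p$. Then $t\psi_i=\nabla_ih$. Conversely, if all $\nabla_ih$ are divisible by $t$, this formula defines a cocycle. The coboundaries correspond to those $h$ which are divisible by $t$. So the first cohomology sheaf is $\cK(2)$. Lemma \ref{res} and $H^1(\cO(1))=0$ give the first two claims.

We have $T_\bullet\otimes F=\Hom_U(P_\bullet,F)$ for a complex $P_\bullet=U\otimes T_\bullet^*$ of free modules. The graded duals of $\g$ and $\cM$ are $H_0(P_\bullet)$ and $H_1(P_\bullet)$. They are finite over $S(V)$, because $U$ is. By Nakayama's lemma, $p$ lies in the support of such a module if and only if the module has $\Sigma_p$ as a quotient. Thus $H_0(P_\bullet)$ is supported at $0$, and $\dim\g<\infty$. It follows that $P_1\to P_0$ is split surjective after localization at $p$. Hence $H^1(\Sigma_p)=\Hom_U(H_1(P_\bullet),\Sigma_p)$.
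\end{proof}

We say that a vector of degree $d$ and weight $\mu$ has \emph{type} $(\mu_1-\frac d2,\mu_2)$.

\begin{lemma}\label{grav}
Let $\m$ lie in Nahm's range. In positive degrees, $H^2(\cP)$ has no non-zero vector of type $(0,c)$ with $c\geq2$. For each even $d\geq4$, $\cM_d$ contains a non-zero vector of type $(0,2)$.
\end{lemma}
\begin{proof}
Let $d>0$. We claim that the groups $H^0$ and $H^2$ of the bundles \eqref{fac} have no such vectors. It suffices to show that their highest weights satisfy $\lambda_1+|\lambda_2|<\frac d2+2$ or $\lambda_1<\frac d2$. For $H^0$ we have $\lambda_1+|\lambda_2|\leq2a\leq2$. For $H^2$ there are three cases.

If $D\geq6$, fix a sign. The function $\nu_1\pm\nu_2$ takes values in $\{0,\pm1\}$ on the weights of $W^+$. The value $1$ has multiplicity $n/8$, or $n_\pm/4$ if $D=6$. In Nahm's range this is at most $4$. So
\[
\lambda_1+|\lambda_2|=\nu_1+|\nu_2|-2\leq l+\min(j,4)-2\leq\tfrac d2+1 .
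\]
If $D=5$, then $\nu_1\leq l+n/8\leq l+4$. So $\lambda_1+\lambda_2=\nu_1+i+\frac j2-4\leq\frac d2+1$.

If $D=4$, then $\lambda_1=i+\frac j2-3<\frac d2$.

This proves the claim, and the first assertion follows from Proposition \ref{pen}. Now take $i=j=0$ and $\nu=(l,0,\dots,0)$ with $l=\frac d2+1\geq3$. This factor has an $H^1$ with highest weight $(\frac d2,2,0,\dots,0)$. By the claim it cannot cancel in the spectral sequence of the composition series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, parts (2) and (3)]
The set $\Char(\m)$ is a closed $SO(V)$-invariant cone. So it is $V$, or the null cone, or is contained in $\{0\}$. Recall that a maximal isotropic subspace $I$ annihilates a unique line in the spin module. An infinitesimal isometry preserving $I$ acts on this line by half of its trace on $I$.

\emph{Case $p$ non-null.} For $[v]\in Q_p$ the space $S_v$ is maximal isotropic for $q_p$. Hence $\cK(2)$ is the homogeneous line bundle on the smooth quadric $Q_p$ with $\so(p^\perp)$-weight
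\begin{equation}\label{massive}
(2-\tfrac n8,0,\dots,0).
\end{equation}
By the Borel--Weil theorem it has sections if and only if $n\leq16$.

\emph{Case $p$ null, $\m$ outside Nahm's range.} Here $D\geq5$, so $Q_p$ is a reduced irreducible cone. A non-zero section of $\cK(2)$ is non-zero at some point other than the vertex. We may assume that $p=e_1$ and that the point is $[e_2]$.

Restrict the section to $Q\cap\mathbb P(V')$. There $S_v$ acts through a maximal isotropic subspace of $W/S_p\simeq W^-$, which for $v=e_2$ is $W^{-+}$. We obtain a non-zero section of the line bundle with $\so(V')$-weight
\[
(2-\tfrac n{16},0,\dots,0)\quad(D\neq6),\qquad\big(2-\tfrac n{16},\pm\tfrac{n_+-n_-}{16}\big)\quad(D=6).
\]
Outside Nahm's range this weight is not dominant, a contradiction.

Therefore $\Char(\m)=V$ exactly when $n\leq16$, and $\cM$ is finite-dimensional outside Nahm's range. Inside the range it is infinite-dimensional by Lemma \ref{grav}.
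\end{proof}

\section{Classification of rigid supertranslation algebras}\label{s4}
We now prove part (1) of Theorem \ref{A}. By Section \ref{s3} we may assume that $\m$ lies outside Nahm's range, so that $D\geq5$. We first compute $\cM_1$, and then treat the few cases in which it can vanish.

\subsection{Deformations of degree one}
Let $(\Lambda^3Y)_{\mathrm{sp}}$ be the sum of the spinor and semi-spinor $\so(V'')$-submodules of $\Lambda^3Y$.

\begin{proposition}\label{deg1}
For $D\geq5$ one has
\[
\dim\cM_1=4\big(\dim(\Lambda^3Y)_{\mathrm{sp}}-\dim Y\big)+\dim\g_1 .
\]
\end{proposition}
\begin{proof}
For $d=1$, the factors \eqref{fac} have $(i,l,j)=(0,0,3)$, $(1,0,1)$ or $(0,1,1)$. So $a=\pm\frac12$ and $\nu_1\leq\frac32$. By Bott's theorem only two kinds have cohomology, and in both it is a spinor or semi-spinor representation of $\so(V)$.

The first kind has $a=\frac12$ and $\nu$ a spinor weight of $V'\otimes W^+$. It contributes to $H^0$, with total dimension $n=4\dim Y$. The second has $a=-\frac12$ and $\nu=(\frac32,\frac12,\dots,\pm\frac12)$ in $\Lambda^3W^+$. It contributes to $H^1$. The highest weight vectors of $\Lambda^3W^+$ with $\nu_1=\frac32$ are exactly the $\so(V'')$-highest weight vectors of $\Lambda^3Y$. So the second contribution has dimension $4\dim(\Lambda^3Y)_{\mathrm{sp}}$. Take the Euler characteristic of $\cA_1$.
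\end{proof}

\begin{proposition}\label{count}
Outside Nahm's range one has $\dim(\Lambda^3Y)_{\mathrm{sp}}>\dim Y$, except when $D=6$ and $W$ is chiral, and in the cases \eqref{spor}. In the cases \eqref{spor} equality holds.
\end{proposition}
\begin{proof}
Let $r$ be the rank of $\so(V'')$. We use the standard decompositions of the squares of spinors into forms $\Lambda^k=\Lambda^kV''$ \cite{De}.

\emph{Case $Y=S\otimes\C^N$ with $S$ irreducible.} The spinorial constituents of $S^{\otimes3}$ are all isomorphic to one module $S'$. Let $\mu,t,\tau$ be the traces of the identity, a transposition and a $3$-cycle on $\Hom_{\so(V'')}(S',S^{\otimes3})$. The multiplicity of $S'$ in $\Lambda^3Y$ is $(\mu N^3-3tN^2+2\tau N)/6$. So the asserted inequality fails exactly when
\begin{equation}\label{ineq}
\mu N^2-3tN+2\tau\leq6 .
\end{equation}

If $D$ is odd, then $S\otimes S=\bigoplus_{k=0}^r\Lambda^k$, and $\Lambda^k$ is symmetric exactly when $r-k\equiv0,3\pmod4$. Each $\Lambda^k\otimes S$ contains $S$ once. Hence $\mu=(D-3)/2$, and $t=1,0,-1,0$ for $D\equiv5,7,1,3\pmod8$.

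If $D\equiv2\pmod4$, the forms that contribute are $\Lambda^{r-2},\Lambda^{r-4},\dots,\Lambda^1$. They are alternately skew and symmetric. Hence $\mu=(D-6)/4$, with $t=-1$ for odd $\mu$ and $t=0$ for even $\mu$.

We claim that $|\tau|\leq1$. The number $\tau$ is the multiplicity of $S'$ in the virtual character $\sum e^{3w}$, where $w$ runs over the weights of $S$. Let $w'$ be the highest weight of $S'$, and let $\varrho$ refer to $\so(V'')$. By Weyl's formula, $\tau$ is a signed count of those $w$ for which $\varrho+3w$ is conjugate to $\varrho+w'$.

Order the coordinates of $\varrho$ and of $\varrho+w'$ by increasing absolute value. Adding $\pm\frac32$ sends the $j$-th coordinate of $\varrho$ to place $j+1$ or $j-2$, apart from a reflection at zero when $j\leq2$. The last coordinate must go down, and the last two places can then be filled only from below. This forces the last three signs of $w$. Continuing downwards forces all signs, except that of a zero coordinate of $\varrho$, which is fixed by chirality. The claim follows. Since $\tau\equiv\mu\pmod3$, it determines $\tau$.

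Recall that $N$ is even if $D\equiv5,6,7\pmod8$. For odd $D$, the solutions of \eqref{ineq} are now seen to be
\[
(D,N)=(5,2),\ (5,4),\ (7,2),\ (9,1),\ (11,1),\ (19,1).
\]
For even $D$ they are $D=6$ with any $N$, and
\[
(D,N)=(10,1),\ (14,2),\ (18,1),\ (26,1).
\]
Those with $D=5,7,9,10,11$ lie in Nahm's range. Equality holds in \eqref{ineq} for $D=14,18,19,26$.

\emph{Case $Y=(S^+\otimes\C^{N_+})\oplus(S^-\otimes\C^{N_-})$ with $N_\pm\geq1$.} If $D=6$, the number of spinorial constituents of $\Lambda^3Y$ is $\binom{N_+}2N_-+\binom{N_-}2N_+$. This exceeds $N_++N_-$ unless $N_+=N_-=2$, which is in Nahm's range.

If $D\geq8$, then $\Lambda^2S^\pm=\Lambda^{r-2}\oplus\Lambda^{r-6}\oplus\cdots$ has $\lfloor D/8\rfloor$ summands. Each of them yields one semi-spinor when tensored with $S^\mp$. So there are at least
\[
\tfrac12\lfloor D/8\rfloor\,N_+N_-(N_++N_-+2)
\]
spinorial constituents. This exceeds $N_++N_-$ unless $N_\pm=1$ and $D<16$. The cases $D=8,10$ are in Nahm's range, and $D=14$ requires even multiplicities. For $D=12$ the modules $\Lambda^3S^\pm$ are irreducible of dimension $56$. So there are exactly two spinorial constituents, and equality holds.
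\end{proof}

\subsection{The exceptional cases}
Let $\m$ be one of the algebras \eqref{spor}, and put $C=\{s\in W:\Gamma(s,s)=0\}$. The Jacobian of $\Gamma$ drops rank only on $\bigcup S_v$. This set has dimension at most $D-2+n/2\leq n-D-2$. Hence the cone $C$ is a normal irreducible complete intersection. In particular:
\begin{itemize}
\item[--] a quadric vanishing on $C$ is a linear combination of the components of $\Gamma$;
\item[--] these components have no linear syzygies.
\end{itemize}

\begin{lemma}\label{key}
Let $\m$ be one of the algebras \eqref{spor}. Suppose that $\gamma:S^2W\to\g_0$ and $\beta:V\otimes W\to W$ satisfy $\gamma(s,s)s=\beta(\Gamma(s,s),s)$ for all $s$. Then $\gamma$ factors through $\Gamma$.
\end{lemma}
\begin{proof}
It suffices to show that $\gamma(s,s)=0$ on $C$.

\emph{Case $D=12$.} Here $W=\mathbb S^+\oplus\mathbb S^-$, and $\g_0$ is the sum of $\so(12)$ and the two scalings. Split $\gamma=\gamma^{20}+\gamma^{11}+\gamma^{02}$ by bidegree. The cone $C$ is stable under both scalings. So on $C$ each of the three terms annihilates both $s^+$ and $s^-$.

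A generic $s^+$ has stabilizer $\mathfrak{sl}(6)$ in $\so(12)$, and the quartic invariant does not vanish on it \cite{Ig}. One has $\mathbb S^-=\C^6\oplus\Lambda^3\C^6\oplus(\C^6)^*$, and the kernel of $\Gamma(s^+,\cdot)$ in $\mathbb S^-$ is $\Lambda^3\C^6$. The stabilizer of $s^+$ in $\g_0$ is $\mathfrak{sl}(6)\oplus\C$, and it acts faithfully on $\Lambda^3\C^6$. Hence $\gamma^{20}=0$, and by symmetry $\gamma^{02}=0$.

The linear map $u=\gamma^{11}(s^+,\cdot):\Lambda^3\C^6\to\mathfrak{sl}(6)\oplus\C$ satisfies $u(t)t=0$. Its scalar part vanishes because $\Lambda^3\C^6$ has a non-zero quartic $\mathfrak{sl}(6)$-invariant. Then $u=0$ by \eqref{braid}.

\emph{Case $D\neq12$.} Let $K=\ker\Gamma\subset S^2W$. It is a sum of forms $\Lambda^kV$ with $k\geq2$. Suppose that the $\so(V)$-component of $\gamma|_K$ is non-zero for some solution $\gamma$.

Let $c_\gamma\in K^*$ be the coefficient of the highest root vector $e_1\wedge e_2$ in $\gamma|_K$. The solutions form an $\so(V)$-module. So the $c_\gamma$ form a non-zero subspace, stable under the lower Borel subalgebra. We may therefore take $\gamma$ to be a weight vector such that $c_\gamma$ is a lowest weight vector of $K^*$. Then there are weight vectors $s_1,s_2\in W^{++}$ such that $\gamma(s_1,s_2)=e_1\wedge e_2$. Note that $\Gamma(s_1,s_2)=0$. Polarizing the hypothesis gives
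\begin{equation}\label{test}
(e_1\wedge e_2)t\in\g_0s_1+\g_0s_2\quad\text{if }t\in W^{--}\text{ and }\Gamma(s_1,t)=\Gamma(s_2,t)=0 .
\end{equation}

Record the weights of $W^{++}$ and $W^{--}$ by their last $r=\lfloor D/2\rfloor-2$ signs, and use the Hamming distance. For a weight vector $t$, the bracket $\Gamma(s_i,t)$ vanishes unless $t$ is at distance $\geq r-1$ from $s_i$. The weights of $\g_0s_i\cap W^{++}$ are at distance $\leq2$ from $s_i$. So by \eqref{test}, every weight of $W^{--}$ is at distance $\leq2$ or $\geq r-1$ from $s_1$ or from $s_2$. For $D=18,19,26$ the number of such weights is at most
\[
2(1+21+7)=58,\qquad2(1+7+21+7+1)=74,\qquad2(1+55+11)=134.
\]
The total numbers of weights are $64$, $128$ and $1024$. This is a contradiction.

For $D=14$ we have $W=\mathbb S^+\otimes\C^2$ and $\C E\oplus\h_0=\gl(2)$. There are $16$ weights in $W^{--}$, and $11$ of them are within distance $2$ of a given one. Also
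\[
K=\big((\Lambda^3V\oplus\Lambda^7_+V)\otimes S^2\C^2\big)\oplus\big(\Lambda^5V\otimes\Lambda^2\C^2\big).
\]
In the first summand we may take $s_i=\sigma_i\otimes x$. Complete $x$ to a basis $x,x'$. At least $6$ weights are within distance $2$ of both $\sigma_1$ and $\sigma_2$. Choose a weight vector $\sigma$ for one of them, at positive distance from both. Then $t=\sigma\otimes x'$ violates the $x'$-component of \eqref{test}.

In the second summand we may take $s_1=\sigma_1\otimes x$ and $s_2=\sigma_2\otimes x'$, with $\sigma_1,\sigma_2$ at distance $2$. Choose $\sigma$ at distance $2$ from $\sigma_2$ and at distance $4$ from $\sigma_1$. Then $t=\sigma\otimes x$ violates the $x$-component of \eqref{test}.

Thus on $C$ the map $\gamma$ takes values in $\C E\oplus\h_0$. This algebra is $\gl(1)$ or $\gl(2)$, and it has trivial stabilizer at a generic point of $C$. Hence $\gamma$ vanishes on $C$.
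\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, part (1)]
By Propositions \ref{deg1} and \ref{count}, only the listed algebras can be rigid. We prove that they are.

Let $D=6$, $W$ chiral and $n\geq24$. Then $\g$ contains $\mathfrak{osp}(8|n/4)$, graded as in \cite[Table 2]{AS}, and $E$ lies in its semisimple even part. This algebra acts on $\cM$ by Lie derivatives. Since $\cM$ is finite-dimensional, $E$ has trace zero on it. All degrees of $\cM$ are positive, so $\cM=0$.

Now let $\m$ be one of the algebras \eqref{spor}. For $X\in\g_1$ and $\ell\in W^*$, Lemma \ref{key} applies to $\gamma(s,s)=\ell(s)[X,s]$. So $[X,s]=0$ on $C$, which spans $W$. Hence $\g_1=0$, and $\g_p=0$ for all $p\geq1$. Propositions \ref{deg1} and \ref{count} give $\cM_1=0$.

Next, the Lie superalgebra cohomology $H^2(\m,\g)$ vanishes in degrees $d\geq2$. Indeed, a cocycle $\varphi$ of such a degree may be assumed to vanish on $S^2W$. For $d=2$ this follows from Lemma \ref{key}, after subtracting a coboundary. For $d>2$ it holds because $\g_{d-2}=0$. The cocycle condition on $(s,s,s)$ is then the linear syzygy $\varphi(\Gamma(s,s),s)=0$. So $\varphi$ vanishes on $V\otimes W$. The condition on $(s,s,v)$ gives $\varphi(\Gamma(s,s),v)=0$, so $\varphi=0$.

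Finally let $\m$ act on $\cP$ by right-invariant vector fields. Let $B\subset Z\subset T_1\otimes\cP$ be the coboundaries and cocycles of $\delta$. The module $T_0\otimes\cP$ is coinduced. So $0\to\g\to T_0\otimes\cP\to B\to0$ gives $H^1(\m,B)\simeq H^2(\m,\g)$. The sequence $Z^\m\to\cM^\m\to H^1(\m,B)$ is exact, and $Z^\m$ lies in degree $-1$. Thus $\cM^\m$ embeds in $H^2(\m,\g)$. If $\cM\neq0$, its component of lowest degree is $\m$-invariant and has degree $\geq2$. This is impossible.
\end{proof}

\section{The nonlinear classification}\label{s5}

\subsection{Finite determinacy}
The following intermediate result allows us to work formally.

\begin{proposition}\label{conv}
Let $\Phi=\mathrm{id}+(\text{terms of positive degree})$ be a formal isomorphism between two holomorphic germs, given in coordinates $z=(x,\theta)$ as in Lemma \ref{step}(1). Then $\Phi$ converges.
\end{proposition}
\begin{proof}
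Choose a holomorphic frame $X_s,X_v$ of the first germ, equal to the coordinate frame at $0$, such that the $X_s$ span $\cD$ and $[X_s,X_t]\equiv X_{\Gamma(s,t)}$ modulo $\cD$. Choose $X'_s,X'_v$ in the same way for the second germ. Then
\[
\Phi_*X_s=X'_{gs},\qquad\Phi_*X_v=X'_{gv}+X'_{b(v)} .
\]
Here $g=\exp\xi$, the formal function $\xi$ has values in $\g_0$ and vanishes at $0$, and $b$ has values in $\Hom(V,W)$. Comparing brackets gives
\begin{equation}\label{str}
(X_sg)t+(X_tg)s\equiv b(\Gamma(s,t)),\qquad(X_sg)v\equiv\pm\Gamma(gs,b(v)),
\end{equation}
modulo holomorphic functions of $(z,\Phi,\xi)$. As $\Gamma$ is non-degenerate, the second equation determines $b$. Eliminate $b$, and add the equations which express $X_s\Phi$ through $\Phi$ and $\xi$. For $y=(\Phi,\xi)$ we get a system
\begin{equation}\label{sys}
\Pi(Xy)=f(z,y)+f_1(y)Xy,\qquad f_1(0)=0 .
\end{equation}
Here $Xy$ denotes the derivatives $X_sy$, the map $\Pi$ is constant and linear, and $f,f_1$ are holomorphic.

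The polynomial solutions of $\Pi(\nabla y)=0$ form a finite-dimensional space. Indeed, for such a solution $\Phi$ is constant and $\xi$ solves the linearization of \eqref{str}. By the second equation, $\xi(v)\in H^0(\cP)=\g$ for every $v\in V$. So a homogeneous solution of high degree has $\xi|_V=0$ and $b=0$. It then takes values in $\h_0$. The first equation, Lemma \ref{g0} and \eqref{braid} show that it is constant, hence zero.

Dually, there is an integer $j$ such that every $j$-fold derivative $\nabla_{s_1}\cdots\nabla_{s_j}y$ is a linear combination of $(j-1)$-fold derivatives of $\Pi(\nabla y)$, by the relations of $U$. The $X_s$ satisfy these relations modulo operators of lower order, where $X_v$ has order $2$. Apply $j-1$ fields $X_s$ to \eqref{sys}. We obtain a linear system for the $j$-fold derivatives of $y$ whose matrix is the identity at $0$. Its coefficients are holomorphic in $z$ and the lower derivatives.

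Hence the tuple $\mathbf y$ of derivatives of order $<j$ satisfies $X_s\mathbf y=F_s(z,\mathbf y)$ with $F_s$ holomorphic. Taking brackets gives equations of this kind for all derivatives of $\mathbf y$. After expansion in $\theta$ they become a holomorphic system $\partial\mathbf y/\partial x^a=F_a(x,\mathbf y)$ for finitely many ordinary power series. Its formal solutions converge, by Cauchy's theorem with parameters on the lines through $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, parts (1) and (2)]
Choose $k\geq0$ with $\cM_d=0$ for $d>k$. If two germs agree in degrees $\leq k$, Lemma \ref{step}(2) makes them agree in one further degree at a time. The resulting formal isomorphism converges by Proposition \ref{conv}. In the rigid case we may take $k=0$.
\end{proof}

\subsection{Non-flat structures}\label{nonflat}
\begin{proof}[Proof of Theorem \ref{B}, part (3)]
By Lemma \ref{grav} there is a cocycle $\psi^{(1)}$ of degree $d$ and type $(0,2)$ with non-zero class. Write $2\nabla_s\psi^{(1)}(s)=(A^{(1)}\cdot\Gamma)(s,s)$, where $A^{(1)}\in\operatorname{Lie}(G)\otimes\cP$ has the same degree and type. We construct $\psi^{(m)}$ and $A^{(m)}$, of degree $md$ and type $(0,2m)$, such that $\psi=\sum\psi^{(m)}$ and $A=\sum A^{(m)}$ satisfy $L=e^A\cdot\Gamma$.

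Suppose that the terms of index $<m$ have been chosen so that $\Omega=L-e^A\cdot\Gamma$ has only components $\Omega^{(m')}$ with $m'\geq m$. The identity $[X_s,X_s^2]=0$ reads
\[
X_sL(s,s)-L^a(s,s)\,\partial\psi(s)/\partial x^a=0 .
\]
If $L$ is replaced by $e^A\cdot\Gamma$, the left hand side lies in $e^A\cdot(J_3\otimes\cP)$. Hence the same is true if $L$ is replaced by $\Omega$. The lowest component of this statement says that $\Omega^{(m)}$ is a cocycle in $T_2\otimes\cP$. By Lemma \ref{grav} it is a coboundary. So there are $\psi^{(m)}$ and $A^{(m)}$ with
\[
\Omega^{(m)}+2\nabla_s\psi^{(m)}(s)=A^{(m)}\cdot\Gamma ,
\]
and by \eqref{levi} these corrections remove $\Omega^{(m)}$.

The process terminates. One even coordinate has type $(0,0)$, the other even coordinates have a negative first entry, and the odd coordinates are nilpotent. So on the tensor product of $\cP$ with any finite-dimensional module, the types $(0,c)$ occur only for bounded $c$. We obtain a polynomial structure, which is not flat by Lemma \ref{step}(3).
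\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, part (4)]
By part (3) we may assume $D\geq5$. The module $W$ is a $\Gamma$-orthogonal sum of minimal ones, which are of at most two kinds. So, with finitely many exceptions, $W$ has an orthogonal summand $W_0\otimes\C^4$, where $V\oplus W_0$ is a supertranslation algebra and $\C^4$ carries a non-degenerate symmetric form.

Split $\C^4$ into two isotropic planes. This gives $W=W_1\oplus W_2\oplus W_3$, with $W_1\simeq W_2\simeq W_0\oplus W_0$ both abelian. It also gives an element $R\in\h_0$ with eigenvalues $1,-1,0$ on the three summands.

The formula $\omega_z(s,t)=q_z(s,(e_{-1}\wedge e_{-2})t)$ defines a non-zero equivariant map $\omega:V''\to\Lambda^2(W_0^{++})^*$. It is injective, because $V''$ is irreducible for $D\neq6$. Summing $\omega_z\otimes\omega_z$ over an orthonormal basis gives a non-zero $\so(V'')$-invariant in
\[
\Lambda^2(W_0^{++})^*\otimes\Lambda^2(W_0^{++})^*\subset\Lambda^4(W_1^{++})^* .
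\]
Hence $\Lambda^4W_1^+$ and its dual have a constituent of highest weight $(2,0,\dots,0)$.

The part of $\cA_2$ of $R$-weight $-4$ has fibre $(\C v)^*\otimes\Lambda^4(W_1/W_1\cap S_v)^*$, and it is completely reducible. It therefore has $\cE(-1;(2,0,\dots,0))$ as a direct summand. By \eqref{bott}, $\cM_2$ contains a copy of $V$ of $R$-weight $-4$.

Represent a non-zero class in this copy by a cocycle $\psi$ of the same $R$-weight. Then $\psi\in W_1^*\otimes V\otimes\Lambda^3W_1^*$, so $\psi$ does not depend on $x$. By $R$-weights, the cocycle condition takes the form $\nabla_s\psi(s)=\Gamma(As,s)$ with $A\in\Hom(W_1,W_2)\otimes\Lambda^2W_1^*$. Since $W_2$ is abelian, \eqref{levi} gives
\[
L(s,s)=\Gamma(s,s)+2\Gamma(As,s)=\Gamma(s+As,s+As).
\]
Thus $\psi$ itself defines a super-Poincar\'e structure. It is not flat by Lemma \ref{step}(3).
\end{proof}

\section{Comparison with supergravity}\label{s6}
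In the off-shell cases, the generic rank of the dual of $\cM$ over $S(V)$ is $2^{n/2}$ times the dimension of the $\so(D-1)$-module with highest weight \eqref{massive}. This gives $16$ for $(D,n)=(4,4)$. It gives $48$, $64$, $80$ for $n=8$ and $D=4,5,6$, and $256$ for $n=16$. These are the familiar sizes of the conformal supergravity multiplets, cf.\ \cite{HRSW}.

Proposition \ref{deg1} recovers the spin $\frac12$ fields of maximal supergravity. It gives $48$ spinors for $(D,n)=(5,32)$, two semi-spinors for each type II algebra, and none for $(11,32)$, in agreement with \cite{H97}. The failure of rigidity in high dimensions comes from the same field, the torsion of dimension one half.

Altomani and Santi suggested that the positive part of $\g$ accounts for the off-shell formulations of supergravity in dimension at most six \cite[\S1]{AS}. Theorem \ref{A} shows that, for the torsion constraint, neither property implies the other. For $D=4$ and $n>16$ one has $\g_1\neq0$, but $\m$ is on-shell. For $(D,n)=(7,16)$ one has $\g_1=0$ by \cite[Theorem 5.1]{AS}, but $\m$ is off-shell. For chiral $W$ with $D=6$ and $n\geq24$, the positive part of $\g$ is what forces rigidity.

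Two questions are not settled here. In Nahm's range we have computed the growth of the linearized moduli and integrated an infinite sequence of classes, but we have not computed the growth of the nonlinear moduli. Outside the range, a non-rigid algebra always has a non-trivial first order deformation with an odd parameter. We do not know whether it always has a non-flat structure without parameters. The first open cases of interest are those with irreducible $W$, to which the proof of Theorem \ref{B}(4) does not apply.

\end{document}
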